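\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bdy}{\partial}
\newcommand{\DN}{\Delta_p^N}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hs}{\mathcal{H}^s_\infty}
\newcommand{\cB}{\overline{B}}
\newcommand{\uP}{\overline{P}}
\newcommand{\lP}{\underline{P}}
\newcommand{\cp}{\operatorname{cap}_p}
\newcommand{\dimA}{\dim_{\mathrm{A}}}
\newcommand{\dimH}{\dim_{\mathrm{H}}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The Wiener criterion and the Kellogg property in cylinders
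for the normalized $p$-parabolic equation with $1<p<2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small
{\bf Abstract}.
Banerjee and Garofalo proved, for $p\ge2$, that a lateral point $(x_0,t_0)$ of
a cylinder $G\times(t_1,t_2)\subset\R^{n+1}$ is regular for the normalized
$p$-parabolic equation if and only if $x_0$ passes the Wiener test for
$p$-harmonic functions. We decide whether this remains true for $1<p<2$.
It does if the Assouad dimension of $\bdy G$ is less than $n+p-2$, and it
fails in general, already when this dimension equals $n+p-2$.
For arbitrary $G$, the base points of the irregular lateral points form a set of
Hausdorff dimension at most $n(n-p)/(n+p-2)$. This bound is attained, even by a
domain which is regular for $p$-harmonic functions.
We also obtain a Wiener-type sufficient condition, valid in all cylinders,
in terms of Hausdorff content.

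\bigskip\noindent
\emph{Key words and phrases}: Assouad dimension, barrier, boundary regularity,
capacity, Hausdorff content, Kellogg property, normalized $p$-parabolic equation,
Wiener criterion.

\medskip\noindent
Mathematics Subject Classification (2020):
Primary: 35K61; Secondary: 31C45, 35D40, 35J92, 35K92.}

\section{Introduction}

Let $\Theta\subset\R^{n+1}$, $n\ge2$, be bounded and open. The Perron method
assigns to each $f\in C(\bdy\Theta)$ a solution $\uP f$ of the
\emph{normalized $p$-parabolic equation}
\begin{equation}\label{eq-main}
u_t=\DN u:=|\nabla u|^{2-p}\Delta_pu,
\quad\text{where }\Delta_pu=\Div(|\nabla u|^{p-2}\nabla u).
\end{equation}
One calls $\xi_0\in\bdy\Theta$ \emph{regular} if $\uP f(\xi)\to f(\xi_0)$, as
$\xi\to\xi_0$, for every such $f$.

The basic domains for an evolution equation are the cylinders
$G_{t_1,t_2}=G\times(t_1,t_2)$, with $G\subset\R^n$ bounded and open. There the
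problem is to decide which \emph{lateral points}
$(x_0,t_0)\in\bdy G\times(t_1,t_2]$ are regular. The expected answer is the
Wiener test
\begin{equation}\label{eq-Wiener}
\int_0^1\biggl(\frac{\cp(\cB(x_0,r)\setminus G)}{r^{n-p}}\biggr)^{1/(p-1)}
\frac{dr}{r}=\infty
\end{equation}
(written here for $p<n$), which characterizes the regularity of $x_0$ for
$p$-harmonic functions, by Maz'ya~\cite{Mazya} and
Kilpel\"ainen--Mal\'y~\cite{KM}.
Banerjee--Garofalo~\cite[Theorem~1.1]{BG} confirmed this expectation for
$p\ge2$. Their argument passes through the equation
$\Delta_pu=-|\nabla u|^{p-2}$, whose right-hand side is singular when $p<2$, and
that case was left open; see the discussion in
Bj\"orn--Bj\"orn--Parviainen~\cite[Section~4]{BBP}.

We show that for $p<2$ the answer depends on the size of $\bdy G$, and we find the
exact threshold. Below, $\dimA$ and $\dimH$ are the Assouad and Hausdorff
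dimensions, and $I(G)$ is the set of all $x_0\in\bdy G$ such that some lateral
point $(x_0,t_0)$ is irregular.

\begin{thm}\label{thm-Wiener}
\textup{(The Wiener criterion)}
Let $1<p<2$ and assume that $\dimA\bdy G<n+p-2$. Then a lateral point
$(x_0,t_0)$ of $G_{t_1,t_2}$ is regular if and only if \eqref{eq-Wiener} holds.
\end{thm}

Note that $n+p-2>n-1$. The assumption can be weakened to an integral condition at
the single point $x_0$, see Theorem~\ref{thm-Wiener-gen}. It cannot be weakened to
$\dimA\bdy G\le n+p-2$.

\begin{thm}\label{thm-ex}
Let $1<p<2$ and $n+p-2\le\alpha\le n$. There is a bounded domain $G$ with
$\dimA\bdy G=\alpha$ such that \eqref{eq-Wiener} holds at every $x_0\in\bdy G$,
while $I(G)$ is a compact set with
\[
\cp(I(G))>0\quad\text{and}\quad\dimH I(G)=\frac{\alpha(n-p)}{n+p-2}.
\]
\end{thm}

The Kellogg property, due to Hedberg--Wolff~\cite{HW} in the nonlinear case, says
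that \eqref{eq-Wiener} fails only on a set of zero $p$-capacity. Thus $I(G)$ has
zero $p$-capacity if $p\ge2$ or $\dimA\bdy G<n+p-2$, but not in general.
Our next result is the substitute. By Theorem~\ref{thm-ex}, it is optimal for every
value of $\dimA\bdy G$ in $[n+p-2,n]$.

\begin{thm}\label{thm-Kellogg}
\textup{(The Kellogg property)}
Let $1<p<2$. For every bounded open $G\subset\R^n$,
\[
\dimH I(G)\le(n-p)\max\biggl\{1,\frac{\dimA\bdy G}{n+p-2}\biggr\}
\le\frac{n(n-p)}{n+p-2}.
\]
\end{thm}

Behind this lies a pointwise condition, which in its simplest form reads as follows.

\begin{thm}\label{thm-content}
Let $1<p<2$, $n(n-p)/(n+p-2)<s\le n$, and let $\xi_0=(x_0,t_0)$ be a lateral point
of an arbitrary cylinder $G_{t_1,t_2}$. If
\begin{equation}\label{eq-content}
\int_0^1\biggl(\frac{\Hs(\cB(x_0,r)\setminus G)}{r^s}\biggr)^{(n-p)/(s(p-1))}
\frac{dr}{r}=\infty,
\end{equation}
then $\xi_0$ is regular. If the quotient in \eqref{eq-content} is bounded away from
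zero, then $\uP f$ is H\"older continuous at $\xi_0$ for every bounded $f$ which is
H\"older continuous at $\xi_0$.
\end{thm}

Condition \eqref{eq-content} is what \eqref{eq-Wiener} turns into when one inserts
the inequality $\cp\ge c(\Hs)^{(n-p)/s}$, which holds for $n-p<s\le n$, see
Adams--Hedberg~\cite[Section~5.1]{AH}. Nevertheless, Theorem~\ref{thm-content} is
false for every $s<n(n-p)/(n+p-2)$. We also show that all lateral points are regular
if $\R^n\setminus G$ is uniformly $p$-fat (Corollary~\ref{cor-fat}). We do not obtain
a condition which is both necessary and sufficient for completely arbitrary $G$.

For $p<2$, the best earlier results that we know of are in
\cite[Corollary~4.5 and Remark~4.6]{BBP}. They come from the tusk condition, and
require that $\R^n\setminus G$ contains a cone or a geometric sequence of balls.
It is also observed in \cite{BBP} that \eqref{eq-Wiener} is necessary for $p<2$.
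See Ubostad~\cite{Ubostad} for further results on the Perron method for
\eqref{eq-main}.

For the heat equation, the reduction of lateral regularity to the stationary problem
goes back to Tikhonov~\cite{Tikhonov} and Babu\v{s}ka--V\'yborn\'y~\cite{BV}.
For $u_t=\Delta_pu$ it holds for all $p>1$, by
Kilpel\"ainen--Lindqvist~\cite{KL} and
Bj\"orn--Bj\"orn--Gianazza--Parviainen~\cite{BBGP}, and
Avelin--Parviainen~\cite{AP} recently obtained a Wiener criterion for that equation in
general domains when $2n/(n+1)<p\ne2$. Theorem~\ref{thm-ex} therefore separates
\eqref{eq-main} from both of its relatives, although it has the same stationary
solutions as the second one.

The number $n+p-2$ has a simple origin. A hole of radius $\rho$ can be screened off
by a solution of $\DN w=1$ which is of unit size on the hole and vanishes, together
with its gradient, at distance $d$, where $\rho^{n-p}=d^{n+p-2}$. A lattice of such
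holes has capacity $d^{p-2}$ per unit volume, which is unbounded as $d\to0$ precisely
when $p<2$. (For $p=2<n$ this is the critical scaling of
Cioranescu--Murat~\cite{CiMu}.) This leads to the examples in Section~\ref{sect-ex}.

Most of the work goes into showing that nothing worse can happen. For this we have
to bound the total mass of the measure $\Delta_pv$ when $\DN v=1$. Formally this is
$\int|\nabla v|^{p-2}\,dx$, and little is known about the set where $\nabla v$ is
small. In Section~\ref{sect-Riesz} we show that the mass is small in comparison with
$|\nabla v|^{p-2}|D^2v|$, and that the latter is in turn controlled by the mass
through a weak type $(1,1)$ estimate for the $p$-Laplacian. The positive results are
deduced in Sections~\ref{sect-Wiener} and~\ref{sect-Kellogg}.

\section{Preliminaries}

\emph{From now on, $n\ge2$ and $1<p<2$.}

\medskip

We write $p'=p/(p-1)$, $\A(z)=|z|^{p-2}z$, $B_r=B(0,r)\subset\R^n$,
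$d_F=\dist(\,\cdot\,,F)$,
\[
\gamma=\frac{n-p}{p-1}\quad\text{and}\quad
\Lambda=\frac{n+p-2}{n-p}=\frac{\gamma+2}{\gamma}.
\]
Unless we say otherwise, $c$ and $C$ are positive constants depending only on $n$,
$p$ and the fixed exponents in the statement at hand.

For compact $F$, the capacity $\cp(F)$ is the infimum of $\int|\nabla\varphi|^p\,dx$
over compactly supported Lipschitz functions with $\varphi\ge1$ on $F$. The Hausdorff
content $\Hs(F)$ is the infimum of $\sum_ir_i^s$ over coverings of $F$ by balls with
radii $r_i$. The Assouad dimension $\dimA Z$ is the infimum of all $\alpha$ for which
there is $L$ such that $Z\cap\cB(x,R)$ can be covered by $L(R/r)^\alpha$ balls of
radius $r$, whenever $x\in\R^n$ and $0<r\le R$. The value $\alpha=n$ is always
admissible.

A lower semicontinuous $U:\Theta\to(-\infty,\infty]$, finite on a dense set, is
\emph{superparabolic} if the following holds. Whenever $\varphi\in C^2$ touches $U$
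from below, we have at the point of contact
\[
\varphi_t\ge\Delta\varphi+(p-2)\langle D^2\varphi\,e,e\rangle
\quad\text{for some unit vector $e$ with }\nabla\varphi=|\nabla\varphi|e.
\]
This agrees with the definition by comparison \cite[Theorem~2.6]{BBP}. By
Manfredi--Parviainen--Rossi~\cite[Lemma~2]{MPR}, test functions with
$\nabla\varphi=0$ and $D^2\varphi\ne0$ at the point of contact may be ignored.
If $-U$ is superparabolic, then $U$ is \emph{subparabolic}.

For bounded $f$, the function $\uP f$ is the infimum of all superparabolic $U$ with
$\liminf U\ge f$ on $\bdy\Theta$, and $\lP f:=-\uP(-f)\le\uP f$. Either of them can be
used to define regularity. We need two facts.
\begin{itemize}
\item \emph{The parabolic comparison principle} \cite[Theorem~2.10]{BBP}.
If $U$ is superparabolic and $V$ is subparabolic in $G_{t_1,t_2}$, and
$\infty\ne\limsup V\le\liminf U\ne-\infty$ at all boundary points with $t<t_2$, then
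$V\le U$.
\item \emph{The barrier characterization} \cite{BG}, \cite[Theorem~3.4]{BBP}.
A point $\xi_0\in\bdy\Theta$ is regular if there is a positive superparabolic
function in $\Theta$ which tends to $0$ at $\xi_0$ and has positive lower limits at
all other boundary points.
\end{itemize}

For a function $w=w(x)$ and $\lambda\in\R$, we write $\DN w\le\lambda$ if
$w+\lambda t$ is superparabolic, and define $\DN w\ge\lambda$ and $\DN w=\lambda$
accordingly. These are the usual viscosity notions. When $\lambda\ge0$, the
inequality $\DN w\le\lambda$ only needs to be checked for test functions with
nonvanishing gradient. For radial functions,
\[
\DN\phi(|x|)=(p-1)\phi''(|x|)+\frac{n-1}{|x|}\phi'(|x|)\quad\text{where }\phi'\ne0.
\]
In particular, $|x|^{-\gamma}$ is $p$-harmonic for $x\ne0$. The paraboloid
$\Pi(x)=|x|^2/(2(n+p-2))$ satisfies $\DN\Pi=1$ in $\R^n$.

The next lemma is well known, cf.\ Kawohl--Manfredi--Parviainen~\cite{KMP}.

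\begin{lem}\label{lem-comp}
Let $D\subset\R^n$ be bounded and open, and let $\lambda\ne0$. If $w$ and $-v$ are
bounded and lower semicontinuous on $\overline D$, $\DN w\le\lambda\le\DN v$ in $D$
and $v\le w$ on $\bdy D$, then $v\le w$. If $D$ satisfies the exterior ball condition,
then $\DN v=\lambda$ has a solution $v\in C(\overline D)$ with any prescribed
continuous boundary values.
\end{lem}

\begin{proof}
By symmetry, and after adding a constant, we may assume that $\lambda>0$ and $v\le0$.
Given $\eps>0$, the parabolic comparison principle yields
$(1+\eps)(v+\lambda t)\le w+\lambda t$ in $D\times(t_*,0)$, if $t_*$ is sufficiently
negative. Let $t\to0$ and $\eps\to0$. Existence now follows by Perron's
method~\cite{CIL}. Indeed, if $B(z,\rho)$ is an exterior ball, then
\begin{equation}\label{eq-ball-barrier}
b(x)=A(\rho^{-\gamma-1}-|x-z|^{-\gamma-1})
\end{equation}
satisfies $\DN b\le-|\lambda|$ in $D$ for large $A$, and $\pm b$ serve as barriers.
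\end{proof}

We collect the interior regularity results that will be used.

\begin{thm}\label{thm-reg}
Assume that $\DN v=\lambda$ in $B_{2r}$.
\begin{enumerate}
\item[\textup{(a)}] If $v\ge0$, then $\sup_{B_r}v\le C(\inf_{B_r}v+|\lambda|r^2)$.
\item[\textup{(b)}] There is $\beta=\beta(n,p)>0$ such that
\[
r\sup_{B_r}|\nabla v|+r^{1+\beta}[\nabla v]_{C^{\beta}(B_r)}
\le C\Bigl(\sup_{B_{2r}}|v|+|\lambda|r^2\Bigr).
\]
\item[\textup{(c)}] The function $v$ is smooth in the set where $\nabla v\ne0$.
\item[\textup{(d)}] If $\lambda\ge0$, then the distribution $\sigma=\Delta_pv$ is a
nonnegative Radon measure, the \emph{Riesz measure} of $v$. Where $\nabla v\ne0$ it has
the density $\lambda|\nabla v|^{p-2}$.
\end{enumerate}
\end{thm}

Part (a) is the Krylov--Safonov inequality \cite[Theorem~4.3]{CC}, and (b) is due to
Attouchi--Parviainen--Ruosteenoja~\cite[Theorem~1.1]{APR}. Part (c) follows from (b)
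and Schauder theory. Part (d) follows from the equivalence between viscosity
subsolutions of the $p$-Laplace equation and $p$-subharmonic functions, see
Juutinen--Lindqvist--Manfredi~\cite{JLM}.

\section{The Riesz measure of a solution}\label{sect-Riesz}

The goal of this section is the energy estimate in Proposition~\ref{prop-energy}.
For a solution $v$ of $\DN v=\lambda$ we let
\[
Tv=|\nabla v|^{p-2}|D^2v|\quad\text{where }\nabla v\ne0,
\]
and $Tv=0$ elsewhere. Note that $(p-1)Tv\le|D(\A(\nabla v))|$ where $\nabla v\ne0$.

We begin with a weak type estimate. It rests on the following special case of a theorem
of Cianchi--Maz'ya~\cite{CM} for convex domains: if $h\in W^{1,p}_0(B_8)$ is the weak
solution of $-\Delta_ph=f\in L^\infty(B_8)$, then
\begin{equation}\label{eq-CM}
\|\A(\nabla h)\|_{W^{1,2}(B_8)}\le C\|f\|_{L^2(B_8)}.
\end{equation}
In place of a Calder\'on--Zygmund decomposition we use a nonlinear version of partial
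balayage, an idea from linear potential theory (see Gustafsson--Sakai~\cite{GS}),
together with the $L^1$-argument of Brezis--Strauss~\cite{BS}. For related estimates
in fractional Sobolev spaces, with $p>2-1/n$, see Avelin--Kuusi--Mingione~\cite{AKM}.

\begin{prop}\label{prop-weak}
Let $v\in W^{1,p}_0(B_8)$ be such that $\Delta_pv$ is a signed measure in $B_8$ with
total variation $S<\infty$. Let $\Omega\subset B_8$ be an open set in which $v$ is
$C^2$ and $\nabla v\ne0$. Then
\[
|\{x\in\Omega:|D(\A(\nabla v))|>L\}|\le\frac{CS}{L}\quad\text{for all }L>0.
\]
\end{prop}

\begin{proof}
For $0<\eta<1$, let $h_\eta$ minimize the convex functional
\[
\int_{B_8}\Bigl(\frac1p|\nabla h|^p+L\sqrt{(v-h)^2+\eta^2}\Bigr)\,dx
\]
over $W^{1,p}_0(B_8)$. Then
\[
-\Delta_ph_\eta=f_\eta:=\frac{L(v-h_\eta)}{\sqrt{(v-h_\eta)^2+\eta^2}}.
\]
Let $\varphi\in W^{1,p}_0(B_8)$ be the truncation of $(v-h_\eta)/\eps$ at the levels
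$\pm1$. It is a limit in $W^{1,p}_0$ of test functions bounded by $1$. Since $\A$ is
monotone,
\[
\int f_\eta\varphi\,dx=\int\A(\nabla h_\eta)\cdot\nabla\varphi\,dx
\le\int\A(\nabla v)\cdot\nabla\varphi\,dx\le S.
\]
Letting $\eps\to0$ gives $\|f_\eta\|_{L^1}\le S$. As $|f_\eta|\le L$, it follows from
\eqref{eq-CM} that $\|\A(\nabla h_\eta)\|_{W^{1,2}}^2\le CLS$.

The functions $h_\eta$ are bounded in $W^{1,p}_0$, by minimality. Along a sequence
$\eta\to0$, we thus have $h_\eta\to h$ weakly in $W^{1,p}_0$ and a.e., while
$\A(\nabla h_\eta)$ converges weakly in $W^{1,2}$ and a.e. Then $\nabla h_\eta$ also
converges a.e., necessarily to $\nabla h$. Moreover, $|f_\eta|\to L$ a.e.\ in
$\{h\ne v\}$. Using Fatou's lemma we conclude that
\[
|\{h\ne v\}|\le\frac SL\quad\text{and}\quad\int_{B_8}|D(\A(\nabla h))|^2\,dx\le CLS.
\]
Almost everywhere in $\Omega\cap\{h=v\}$ we have $\A(\nabla h)=\A(\nabla v)$, and hence
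also $D(\A(\nabla h))=D(\A(\nabla v))$. Chebyshev's inequality completes the proof.
\end{proof}

Next we show that the Riesz measure decays like a power of $\lambda$, regardless of the
critical points of $v$. The use of translations in the proof is borrowed from
Barles--Busca~\cite{BB}. Let
\[
\theta=1-\frac{p-1}{p(3-p)}\in(0,1).
\]

\begin{lem}\label{lem-small}
If $\DN v=\lambda>0$ and $|\nabla v|\le1$ in $B_2$, then
$\sigma(B_{1/2})\le C\lambda^{(p-1)(1-\theta)}$.
\end{lem}

\begin{proof}
Testing with a cutoff function gives $\sigma(B_1)\le C$. Put $c_1=n^{-1/(p-1)}/p'<1$
and define $\delta,g>0$ by
\[
g=\Bigl(\frac\lambda\delta\Bigr)^{1/(2-p)}=\frac{c_1}{2}\delta^{2/(p-1)}.
\]
Then $\delta=C\lambda^{(p-1)/(3-p)}$, and we have to show that
$\sigma(B_{1/2})\le C\delta^{1/p'}$. We may assume that $\delta<\frac12$. The function
$\phi(x)=c_1\delta^{1/(p-1)}|x|^{p'}$ satisfies $\Delta_p\phi=\delta$.

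Let $h\in C(\cB_1)$ be the weak solution of $\Delta_ph=\delta$ in $B_1$ with $h=v$ on
$\bdy B_1$. It is $C^1$ in $B_1$ by Tolksdorf~\cite{Tolksdorf}, and smooth where
$\nabla h\ne0$. Comparison with $\phi$ gives $h\ge\min_{\bdy B_1}v-1\ge v-3$. We claim
that
\begin{equation}\label{eq-h-le-v}
h\le v+2\delta\quad\text{in }B_1.
\end{equation}

Consider the $1$-Lipschitz function
\[
m(y)=\max_{x\in\cB_1}(h(x)-v(x+y)),\quad|y|\le\delta,
\]
and suppose that $m(0)>2\delta$. Then $m(y)>\delta$, so each maximum is attained at some
$x\in B_1$. There $z:=\nabla h(x)=\nabla v(x+y)$. If $z\ne0$, then both functions are
smooth near these points, $D^2h(x)\le D^2v(x+y)$, and
\[
\delta|z|^{2-p}=\DN h(x)\le\DN v(x+y)=\lambda.
\]
Thus $|z|\le g$ in any case. Wherever $m$ is differentiable, $\nabla m(y)=-z$. Hence
$m\le m(0)+g\delta$.

Let $x_1$ be a maximum point for $y=0$, and let $x\in\cB_1\cap\cB(x_1,\delta)$. Then
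\[
h(x)\le v(x_1)+m(x_1-x)\le h(x_1)+g\delta.
\]
If also $x\in\bdy B_1$, then $h(x)=v(x)\le v(x_1)+\delta<h(x_1)-\delta$. Since $g<1$,
$\phi\ge0$, and $\phi=2g\delta$ on $\bdy B_\delta$, it follows that
\[
h(x)\le h(x_1)-g\delta+\phi(x-x_1)\quad\text{for }x\in\bdy(B_1\cap B(x_1,\delta)).
\]
By the comparison principle for $\Delta_p$, this inequality also holds at $x=x_1$, which
is absurd. This proves \eqref{eq-h-le-v}.

Since $\A^{-1}(z)=|z|^{p'-2}z$ and $p'>2$, testing both equations with $h-v$ gives
\begin{align*}
c\int_{B_1}|\A(\nabla h)-\A(\nabla v)|^{p'}\,dx
&\le\int_{B_1}(\A(\nabla h)-\A(\nabla v))\cdot\nabla(h-v)\,dx\\
&=\int_{B_1}(h-v)\,d\sigma+\delta\int_{B_1}(v-h)\,dx\le C\delta.
\end{align*}
Testing them instead with a cutoff function for $B_{1/2}$ in $B_1$, we obtain
$\sigma(B_{1/2})\le C\delta+C\delta^{1/p'}$.
\end{proof}

Pointwise, $|\Delta_pv|\le CTv$. The point of the next lemma is that the exponent of
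$Tv$ is less than $1$.

\begin{lem}\label{lem-Whitney}
Let $D$ be bounded and open, $d=d_{\bdy D}$, and $\DN v=1$ in $D$. Then
\[
\sigma(D)\le C\int_Dd^{p-2}\,dx+C\int_Dd^{(p-2)(1-\theta)}(Tv)^\theta\,dx.
\]
\end{lem}

\begin{proof}
Cover $D$ by balls $B(x_i,\frac12r_i)$, with $r_i=d(x_i)/10$, such that the balls
$B(x_i,4r_i)$ have bounded overlap. Passing to the functions $v(x_i+r_ix)/r_i^2$, we see
that it is enough to prove that
\begin{equation}\label{eq-local}
\sigma(B_{1/2})\le C+C\int_{B_4}(Tv)^\theta\,dx\quad\text{if }\DN v=1\text{ in }B_5.
\end{equation}
If $|\nabla v|\ge1$ in $B_{1/2}$, this is clear from Theorem~\ref{thm-reg}\,(d). So
assume that $|\nabla v(z)|<1$ for some $z\in B_{1/2}$. Let
\[
\ell(x)=1-\frac{|x|}4,\quad a=\frac{n-\theta}{(p-1)\theta}\quad\text{and}\quad
N=\max_{\cB_4}\ell^a|\nabla v|.
\]
Then $|\nabla v|\le2^aN$ in $B_2$. Lemma~\ref{lem-small}, applied to $v/(1+2^aN)$, gives
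\[
\sigma(B_{1/2})\le C(1+N)^{(p-1)\theta}.
\]
It remains to show that $N^{(p-1)\theta}\le C\int_{B_4}(Tv)^\theta\,dx$ when $N\ge2$.

Let the maximum $N$ be attained at $x_1$, and put $\rho=\ell(x_1)$ and
$g=|\nabla v(x_1)|\ge2$. On the segment $x(\tau)=x_1+\tau(z-x_1)$, $0\le\tau\le1$, the
concavity of $\ell$ gives
\[
\ell(x(\tau))\ge(1-\tau)\rho+\tfrac78\tau\ge\tfrac78\max\{\rho,\tau\}.
\]
Let $\tau_1$ be the first $\tau$ with $|\nabla v(x(\tau))|=\frac12g$. Then
$\frac12(\frac78\tau_1)^ag\le N=\rho^ag$, so $\tau_1\le C\rho$. By the mean value theorem,
the segment contains a point $x_2$ with
\[
|\nabla v(x_2)|\ge\tfrac12g\quad\text{and}\quad|D^2v(x_2)|\ge cg/\rho.
\]
In $B(x_2,\rho)$ we have $\ell\ge\frac12\rho$. This ball therefore lies in $B_4$, and
$|\nabla v|\le2^ag$ in it. Hence $\tilde v(y)=(v(x_2+\rho y)-v(x_2))/(g\rho)$ satisfies
\[
\DN\tilde v=\rho/g\le1\ \text{ and }\ |\nabla\tilde v|\le2^a\ \text{ in }B_1,\qquad
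|\nabla\tilde v(0)|\ge\tfrac12,\qquad|D^2\tilde v(0)|\ge c.
\]
By Theorem~\ref{thm-reg}\,(b), $|\nabla\tilde v|\ge\frac14$ in a ball about $0$ whose
radius depends only on $n$ and $p$. The equation has uniformly H\"older continuous
coefficients there, so the Schauder estimates show that $|D^2\tilde v|\ge\frac12c$ in a
smaller such ball. Scaling back, we get
\[
\int_{B_4}(Tv)^\theta\,dx\ge c\rho^n\Bigl(\frac{g^{p-1}}{\rho}\Bigr)^\theta
=cN^{(p-1)\theta}.\qedhere
\]
\end{proof}

Let $\mathcal S$ be the class of all nonnegative $w\in C(\cB_8)$ with $\DN w\le1$ in
$B_8$.

\begin{prop}\label{prop-energy}
Let $1<q<1/(2-p)$. Let $K\subset\cB_3$ be a nonempty finite union of closed balls,
$D=B_8\setminus K$, and let $w\in\mathcal S$ satisfy $w\ge M>0$ on $K$. Let
$v\in C(\cB_8)$ be given by
\[
\DN v=1\ \text{ in }D,\qquad v=M\ \text{ on }K,\qquad v=0\ \text{ on }\bdy B_8.
\]
Then $v$ is Lipschitz, $v\le\min\{w,M\}$, and for $0<\tau\le M$,
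\[
\int_{\{v>M-\tau\}}|\nabla v|^p\,dx
\le C\tau\Bigl(\Bigl(\inf_{B_1}w\Bigr)^{p-1}+1+\|d_K^{p-2}\|_{L^q(D)}\Bigr).
\]
\end{prop}

\begin{proof}
Write $m=\inf_{B_1}w$, $J=1+\|d_K^{p-2}\|_{L^q(D)}$ and $d=d_{\bdy D}$. By
Lemma~\ref{lem-comp}, $v$ exists and $v\le\min\{w,M\}$, while comparison with $\Pi-C$
gives $v\ge-C$.

\emph{Step} 1. \emph{$\Delta_pv$ is a finite measure in $B_8$.}
The constants in this step may depend on $K$ and $M$. The barriers
\eqref{eq-ball-barrier} give $|v(x)-v(y)|\le C|x-y|$ for $x\in D$ and $y\in\bdy D$.
Together with Theorem~\ref{thm-reg}\,(b), this shows that $v$ is Lipschitz. Let $\sigma$
be its Riesz measure in $D$. Since $|\{x\in D:d(x)<2\eps\}|\le C\eps$, testing with
$\min\{1,(d/\eps-1)_+\}$ shows that $\sigma(D)<\infty$.

Let $0\le\varphi\in C_0^\infty(B_8)$ and $\chi=\min\{1,(M-v)/\eps\}$. The Lipschitz
function $\varphi\chi$ vanishes on $\bdy D$, and $\A(\nabla v)\cdot\nabla\chi\le0$. Thus
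\[
\int\chi\A(\nabla v)\cdot\nabla\varphi\,dx\ge-\int_D\varphi\chi\,d\sigma
\ge-\int_D\varphi\,d\sigma.
\]
Let $\eps\to0$ and recall that $\nabla v=0$ a.e.\ in $\{v=M\}$. We find that
\begin{equation}\label{eq-mu}
-\Delta_pv=\mu-\sigma\quad\text{in }B_8,
\end{equation}
where $\mu$ is a nonnegative Radon measure supported on $K$. In particular,
$S:=\mu(K)+\sigma(D)<\infty$.

\emph{Step} 2. \emph{The estimate for $\mu$.}
As $w\ge v$, comparison with a paraboloid in $B_5$ gives
$\min_{\bdy B_5}v\le m+C$. Harnack's inequality, applied to $v+C\ge0$ in the connected set
$B_8\setminus\cB_3$, yields $|v|\le C(m+1)$ in $B_7\setminus B_4$. Hence
$|\nabla v|\le C(m+1)$ in $B_6\setminus B_5$. Testing \eqref{eq-mu} with a cutoff function
for $B_5$ in $B_6$, we get
\[
\mu(K)\le\sigma(D)+C(m+1)^{p-1}.
\]

\emph{Step} 3. \emph{The estimate for $\sigma$.}
Let $b=\theta q/(q-1+\theta)$. Since $b<1$, Proposition~\ref{prop-weak} implies that
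$\int_D(Tv)^b\,dx\le CS^b$. Also $\|d^{p-2}\|_{L^q(D)}\le CJ$, because $(2-p)q<1$. By
Lemma~\ref{lem-Whitney} and H\"older's inequality with exponents $q/(1-\theta)$ and
$b/\theta$,
\[
\sigma(D)\le CJ+CJ^{1-\theta}S^\theta.
\]

Steps 2 and 3 give $S\le C(m^{p-1}+J)+CJ^{1-\theta}S^\theta$. As $\theta<1$ and
$S<\infty$, Young's inequality shows that $S\le C(m^{p-1}+J)$. Finally, testing
\eqref{eq-mu} with $(v-M+\tau)_+$, which vanishes on $\bdy B_8$, gives
\[
\int_{\{v>M-\tau\}}|\nabla v|^p\,dx\le\tau\mu(K)\le\tau S.\qedhere
\]
\end{proof}

\section{The Wiener criterion}\label{sect-Wiener}

Our first application of Proposition~\ref{prop-energy} is a capacitary weak Harnack
inequality with an error term.

\begin{prop}\label{prop-cap}
Let $1<q<1/(2-p)$, let $F\subset\cB_1$ be compact and nonempty, and let $w\in\mathcal S$
satisfy $w\ge M>0$ on $F$. Then
\[
M^{p-1}\cp(F)\le C\Bigl(\Bigl(\inf_{B_1}w\Bigr)^{p-1}+1
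+\|d_F^{p-2}\|_{L^q(B_1\setminus F)}\Bigr).
\]
\end{prop}

\begin{proof}
Let $K$ be the union of the closed balls of radius $2\delta$ centred at the points of a
maximal $\delta$-separated subset of $F$. Then
$\{d_F\le\delta\}\subset K\subset\{d_F\le2\delta\}$. Fix $\delta<1$ so small that
$w\ge\frac12M$ on $K$, and apply Proposition~\ref{prop-energy} with $\frac12M$ in place of
both $M$ and $\tau$. The function $2v_+/M$, extended by zero, is admissible for $\cp(F)$.
It thus suffices to show, with $a=(2-p)q<1$, that
\[
\int_{B_8\setminus K}d_K^{-a}\,dx\le C\int_{B_8\setminus F}d_F^{-a}\,dx
\le C+C\int_{B_1\setminus F}d_F^{-a}\,dx.
\]
The second inequality holds since $d_F(x)\ge|x|-1$.

For the first one, note that $d_K\ge\frac12d_F$ where $d_F>4\delta$. Let $\{y_j\}$ be a
maximal $\delta$-separated subset of the remaining set $\{d_F\le4\delta\}\setminus K$. In
$B(y_j,\delta)\setminus K$, the function $d_K$ is the distance to a union of at most $C$
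spheres of radius $2\delta$. Hence
\[
\int_{B(y_j,\delta)\setminus K}d_K^{-a}\,dx\le C\delta^{n-a}
\le C\int_{B(y_j,\delta/2)}d_F^{-a}\,dx.
\]
The balls $B(y_j,\frac12\delta)$ are pairwise disjoint and lie in $B_8\setminus F$, so we
can sum over $j$.
\end{proof}

Estimates of this kind produce barriers. As in \cite{BG}, we build the barrier from a
solution of $\DN u=-1$. The iteration is the classical one from the sufficiency part of
the Wiener criterion.

\begin{lem}\label{lem-barrier}
Let $\xi_0=(0,t_0)$ be a lateral point of $G_{t_1,t_2}$ and let $r_k=8^{-k}$. Assume that
$0\le\omega_k\le1$ and $e_k\ge0$, $k=1,2,\ldots$, are such that
\begin{equation}\label{eq-hyp}
M\omega_k\le\inf_{B_{r_k}}w+e_k
\end{equation}
whenever $w\in C(\cB_{8r_k})$ is nonnegative, $\DN w\le1$ in $B_{8r_k}$ and $w\ge M>0$ on
$\cB_{r_k}\setminus G$. If $\sum_k\omega_k=\infty$ and $\sum_ke_k<\infty$, then $\xi_0$ is
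regular.

If $\inf_k\omega_k>0$ and $e_k=O(r_k^2)$, then $\uP f$ is H\"older continuous at $\xi_0$
for every bounded $f$ which is H\"older continuous at $\xi_0$.
\end{lem}

\begin{proof}
The constants in this proof may depend on $G$ and $f$. Exhaust $G$ by smooth open sets
$G_1\Subset G_2\Subset\cdots$. Let $u_j\in C(\R^n)$ satisfy $\DN u_j=-1$ in $G_j$ and
$u_j=|x|^2$ outside $G_j$. By Lemma~\ref{lem-comp},
\[
|x|^2\le u_j\le u_{j+1}\le C\quad\text{in }G.
\]
A test function touching $u_j$ from above at a point outside $G_j$ also touches $|x|^2$
from above. Hence $\DN u_j\ge-1$ in $\R^n$. By Theorem~\ref{thm-reg}\,(b), $u_j$ converges
locally uniformly in $G$ to a solution $u\ge|x|^2$ of $\DN u=-1$.

Fix $j$ and let $M_k=\max_{\cB_{r_k}}u_j$. Applying \eqref{eq-hyp} with $w=M_{k-1}-u_j$ and
$M=M_{k-1}-r_k^2>0$ gives
\[
M_k\le(1-\omega_k)M_{k-1}+e_k+r_k^2.
\]
We iterate this and let $j\to\infty$ to obtain
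\begin{equation}\label{eq-decay}
\sup_{G\cap B_{r_k}}u\le C\exp\biggl(-\sum_{i=1}^k\omega_i\biggr)
+\sum_{l=1}^k(e_l+r_l^2)\exp\biggl(-\sum_{i=l+1}^k\omega_i\biggr).
\end{equation}
The right-hand side tends to $0$, by dominated convergence. The function
$U(x,t)=u(x)+|t-t_0|$ is superparabolic, since every test function touching it from below
has $\varphi_t\ge-1$. Moreover, $U\ge\varrho:=|x|^2+|t-t_0|$. So $U$ is a barrier, and
$\xi_0$ is regular.

Under the stronger assumptions, \eqref{eq-decay} shows that $U\le C\varrho^\kappa$ for some
$\kappa>0$. Assume that $f(\xi_0)=0$ and $|f|\le C\varrho^\beta$, where $0<\beta\le1$. For
every $\eps>0$, the function $C(\eps^\beta+\eps^{\beta-1}U)$ is admissible in the
definitions of $\uP f$ and $\uP(-f)$, and thus majorizes $|\uP f|$. Choosing $\eps=U(\xi)$
gives $|\uP f(\xi)|\le CU(\xi)^\beta$.
\end{proof}

\begin{thm}\label{thm-Wiener-gen}
Let $\xi_0=(x_0,t_0)$ be a lateral point of $G_{t_1,t_2}$. Assume that, for some $q>1$,
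\begin{equation}\label{eq-defect}
\int_0^1\biggl(r^{pq-n}\int_{G\cap B(x_0,r)}d_{\bdy G}^{(p-2)q}\,dx\biggr)^{1/(q(p-1))}
\frac{dr}{r}<\infty.
\end{equation}
Then $\xi_0$ is regular if and only if \eqref{eq-Wiener} holds.
\end{thm}

\begin{proof}
Assume first that \eqref{eq-Wiener} holds, with $x_0=0$. By H\"older's inequality we may
decrease $q$ so that $(2-p)q<1$. Let $w$ be as in Lemma~\ref{lem-barrier} and $r=r_k$.
Proposition~\ref{prop-cap}, applied to $w(rx)/r^2$ and $F=r^{-1}(\cB_r\setminus G)$, shows
that \eqref{eq-hyp} holds with
\begin{align*}
\omega_k&=c\biggl(\frac{\cp(\cB_r\setminus G)}{r^{n-p}}\biggr)^{1/(p-1)},\\
e_k&=r^2+\biggl(r^{pq-n}\int_{G\cap B_r}d_{\bdy G}^{(p-2)q}\,dx\biggr)^{1/(q(p-1))}.
\end{align*}
The capacity and the integral are nondecreasing in $r$, so \eqref{eq-Wiener} and
\eqref{eq-defect} give $\sum_k\omega_k=\infty$ and $\sum_ke_k<\infty$. Hence $\xi_0$ is
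regular.

The converse does not use \eqref{eq-defect} and is known \cite{BG}, \cite{BBP}; we include
the short argument. Let $\xi_0$ be regular and $g\in C(\overline G)$. Put
$f(x,t)=g(x)-A|t-t_0|$, with $A$ so large that $f(\,\cdot\,,t_1)\le\min g$. Every
$p$-superharmonic function in the upper Perron class of $g|_{\bdy G}$ is superparabolic
\cite{JLM}, and thus majorizes $\lP f$ by the parabolic comparison principle. So the upper
$p$-harmonic Perron solution of $g$ has lower limit at least $g(x_0)$ at $x_0$. The same
applies to $-g$. Since continuous functions are resolutive \cite[Theorem~9.25]{HKM}, $x_0$
is regular for $p$-harmonic functions, and \eqref{eq-Wiener} follows from \cite{KM}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-Wiener}]
Choose $\alpha>\dimA\bdy G$ and $q>1$ so that $(2-p)q<n-\alpha$. For $0<\rho\le r$ we have
$|\{x\in B(x_0,r):d_{\bdy G}(x)<\rho\}|\le C_Gr^\alpha\rho^{n-\alpha}$. The inner integral in
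\eqref{eq-defect} is therefore $O(r^{n+(p-2)q})$, and the function integrated against
$dr/r$ is $O(r^2)$. Now apply Theorem~\ref{thm-Wiener-gen}.
\end{proof}

\section{Hausdorff content and the Kellogg property}\label{sect-Kellogg}

The error term in Proposition~\ref{prop-cap} may be infinite. To treat general sets, we
apply Proposition~\ref{prop-energy} at one scale and one level at a time.

\begin{prop}\label{prop-content}
Let $n+p-2\le\alpha\le n$ and $\alpha/\Lambda<s\le n$. Assume that $F\subset\cB_1$ can be
covered by $L\rho^{-\alpha}$ balls of radius $\rho$, for every $0<\rho\le1$. If
$w\in\mathcal S$ and $w\ge M>0$ on $F$, then
\[
M\,\Hs(F)^{\gamma/s}\le C\Bigl(\inf_{B_1}w+1\Bigr),
\]
where $C$ depends only on $n$, $p$, $\alpha$, $s$ and $L$.
\end{prop}

\begin{proof}
Dividing $w$ and $M$ by $1+\inf_{B_1}w$, we may assume that $\inf_{B_1}w\le1$. We have to
show that $\Hs(F)\le CM^{-s/\gamma}$, and may assume that $M\ge2$. Fix $b$ with
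\[
\frac{\alpha}{\gamma+2}<b<\frac s\gamma.
\]

\emph{Step} 1. \emph{Counting the places where $w$ jumps.}
For $0<\rho\le1$, $h\ge0$ and $\tau>0$, let
\[
F(\rho,h,\tau)=\Bigl\{x\in F:\min_{\cB(x,2\rho)}w\le h\text{ and }
\min_{\cB(x,\rho)}w\ge h+\tau\Bigr\}.
\]
Assume that this set is nonempty, and let $X$ be a maximal $8\rho$-separated subset of it,
with $N\ge1$ elements. We claim that
\begin{equation}\label{eq-count}
N\le C(\tau\rho^\gamma)^{-b}.
\end{equation}
The covering assumption gives $N\le C\rho^{-\alpha}$. Let $C_1$ be a large constant. If
$\tau\le C_1\rho^2$, then $\tau\rho^\gamma\le CN^{-(\gamma+2)/\alpha}\le CN^{-1/b}$, as
claimed. So let $\tau>C_1\rho^2$.

Let $v$ be as in Proposition~\ref{prop-energy}, with $K=\bigcup_{x\in X}\cB(x,\rho)$ and with
$h+\tau$ in place of $M$. Put $u=h+\tau-v\ge0$ and fix $x\in X$. Then $u=0$ on $\cB(x,\rho)$
and $\DN u=-1$ in $B(x,4\rho)\setminus\cB(x,\rho)$. Since $v\le w$, we have $u\ge\tau$
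somewhere in $\cB(x,2\rho)$. Comparison with a paraboloid shows that
$\max_{\bdy B(x,2\rho)}u\ge\tau-C\rho^2$. If $C_1$ is large enough, Harnack's inequality then
gives $u\ge c\tau$ on all of $\bdy B(x,2\rho)$. Integrating along radii, we obtain
\[
\int_{B(x,2\rho)}|\nabla\min\{u,\tau\}|^p\,dy\ge c\tau^p\rho^{n-p}.
\]
These balls are pairwise disjoint, so by Proposition~\ref{prop-energy},
\begin{equation}\label{eq-count2}
N(\tau\rho^\gamma)^{p-1}\le C\bigl(1+\|d_K^{p-2}\|_{L^q(B_8\setminus K)}\bigr).
\end{equation}

Let $a=(2-p)q\in(2-p,1)$ and $R=N^{-1/\alpha}\ge c\rho$. The integral of $d_K^{-a}$ over
$\{0<d_K<R\}$ is at most
\[
N\int_{\rho<|y|<\rho+R}(|y|-\rho)^{-a}\,dy\le CNR^{n-a}.
\]
For $r\ge R$, the covering assumption gives $|B_8\cap\{d_K<r\}|\le Cr^{n-\alpha}$. As
$n-\alpha-a<0$, a dyadic summation bounds the integral over $B_8\cap\{d_K\ge R\}$ by
$CR^{n-\alpha-a}=CNR^{n-a}$. Hence the right-hand side of \eqref{eq-count2} is at most
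$CN^{(1-(n-a)/\alpha)/q}$. When $q\to1$, this exponent tends to
\[
1-\frac{(p-1)(\gamma+2)}{\alpha}<1-\frac{p-1}{b}.
\]
Fixing $q$ close enough to $1$, we obtain \eqref{eq-count}.

\emph{Step} 2. \emph{Covering $F$.}
Choose $0<\eta<\gamma$ with $b\gamma+(b+1)\eta<s$, and an integer $k_0\ge0$ with
$2^{\gamma k_0}\le M<2^{\gamma(k_0+1)}$. Let
\[
\rho_k=2^{-k}\quad\text{and}\quad\tau_k=c_2M2^{-\eta|k-k_0|},
\]
where $c_2=c_2(\eta)>0$ is so small that $\sum_{k\ge0}2\tau_k<\frac12M$.

For $x\in F$, the numbers $m_k=\min_{\cB(x,\rho_k)}w$ increase from $m_{-1}\le1$ to
$w(x)\ge M$. So there is a first $k\ge0$ with $m_k-m_{k-1}\ge2\tau_k$, and for this $k$ we
have $m_{k-1}<M$. It follows that $x\in F(\rho_k,j\tau_k,\tau_k)$, where
$j=\lceil m_{k-1}/\tau_k\rceil$. For each $k$, at most $C2^{\eta|k-k_0|}$ values of $j$ occur.

Now $\tau_k\rho_k^\gamma\ge c2^{-\gamma(k-k_0)-\eta|k-k_0|}$. Since $\eta<\gamma$,
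\eqref{eq-count} shows that the sets $F(\rho_k,j\tau_k,\tau_k)$ are empty for $k<k_0-C$. For
the other $k$, each of them is covered by $C(\tau_k\rho_k^\gamma)^{-b}$ balls of radius
$8\rho_k$. Thus
\[
\Hs(F)\le C\sum_{k\ge k_0-C}2^{b\gamma(k-k_0)+(b+1)\eta|k-k_0|}2^{-ks}
\le C2^{-k_0s}\le CM^{-s/\gamma}.\qedhere
\]
\end{proof}

Theorem~\ref{thm-content} is the case $Z=\R^n\setminus G$, $\alpha=n$, of the following
result.

\begin{thm}\label{thm-content-gen}
Let $\xi_0=(x_0,t_0)$ be a lateral point of $G_{t_1,t_2}$. Let $n+p-2\le\alpha\le n$ and
$\alpha/\Lambda<s\le n$, and let $Z\subset\R^n\setminus G$ satisfy $\dimA Z\le\alpha$. If
\begin{equation}\label{eq-content-Z}
\int_0^1\biggl(\frac{\Hs(Z\cap\cB(x_0,r))}{r^s}\biggr)^{\gamma/s}\frac{dr}r=\infty,
\end{equation}
then $\xi_0$ is regular. If the quotient in \eqref{eq-content-Z} is bounded away from zero,
then $\uP f$ is H\"older continuous at $\xi_0$ for every bounded $f$ which is H\"older
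continuous at $\xi_0$.
\end{thm}

\begin{proof}
Let $x_0=0$. After increasing $\alpha$ slightly if $\alpha<n$, the sets
$F=r^{-1}(Z\cap\cB_r)$ satisfy the covering assumption of Proposition~\ref{prop-content},
with $L$ independent of $r$. Applying that proposition to $w(r_kx)/r_k^2$, we get
\eqref{eq-hyp} with
\[
\omega_k=c\bigl(r_k^{-s}\Hs(Z\cap\cB_{r_k})\bigr)^{\gamma/s}\quad\text{and}\quad e_k=r_k^2.
\]
Both claims now follow from Lemma~\ref{lem-barrier}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-Kellogg}]
Let $Z=\bdy G$, $\alpha=\max\{\dimA Z,n+p-2\}$ and $\alpha/\Lambda<s\le n$. For every set
$Z$, we have
\[
\limsup_{r\to0}r^{-s}\Hs(Z\cap\cB(x_0,r))>0\quad\text{for $\mathcal H^s$-a.e.\ }x_0\in Z,
\]
see Federer~\cite[2.10.19]{Federer}. At such points \eqref{eq-content-Z} holds. Hence
$\mathcal H^s(I(G))=0$, and so $\dimH I(G)\le\alpha/\Lambda$.
\end{proof}

A closed set $E$ is \emph{uniformly $p$-fat} if there is $c>0$ such that
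$\cp(E\cap\cB(x,r))\ge cr^{n-p}$ for all $x\in E$ and $r>0$. Examples are the complements of
bounded simply connected domains in the plane. No restriction on $\dimA\bdy G$ is needed in
this case.

\begin{cor}\label{cor-fat}
If $E=\R^n\setminus G$ is uniformly $p$-fat, then every lateral point of $G_{t_1,t_2}$ is
regular, and the H\"older conclusion of Theorem~\ref{thm-content} holds there.
\end{cor}

\begin{proof}
By Lewis~\cite{Lewis}, $E$ is uniformly $p_1$-fat for some $1<p_1<p$. Since capacity is
subadditive, it follows that $\mathcal H^{s_1}_\infty(E\cap\cB(x,r))\ge c_Er^{s_1}$ for all
$x\in E$ and $r>0$, where $s_1=n-p_1$. Fix $n-p<s<\min\{s_1,n+p-2\}$. Then there is a small
$\eps>0$ such that $\eps^{-s}$ is an integer and each set $E\cap\cB(x,\frac12r)$, $x\in E$,
contains a $4\eps r$-separated set with exactly $\eps^{-s}$ points, one of which is $x$.

Replace $\cB(x,r)$ by the closed balls of radius $\eps r$ about these points, and iterate,
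starting from $\cB(x_0,1)$. The limit is an Ahlfors $s$-regular Cantor set $Z\subset E$
containing $x_0$. Thus $\dimA Z=s$ and the quotient in \eqref{eq-content-Z} is bounded away
from zero. Apply Theorem~\ref{thm-content-gen} with $\alpha=n+p-2$, for which
$\alpha/\Lambda=n-p$.
\end{proof}

\section{Failure of the Wiener criterion}\label{sect-ex}

The screening function mentioned in the introduction is
\[
\Psi(r)=\begin{cases}
\dfrac{1}{2(n+p-2)}\Bigl(r^2-1+\dfrac2\gamma(r^{-\gamma}-1)\Bigr),&\text{if }0\le r<1,\\[2mm]
0,&\text{if }r\ge1.
\end{cases}
\]
It belongs to $C^1(0,\infty)$, has negative derivative in $(0,1)$, and satisfies
$\Psi(r)\ge cr^{-\gamma}$ for $r\le\frac12$.

\begin{lem}\label{lem-bump}
For $y\in\R^n$ and $h,R>0$, the function $\psi(x)=\min\{h,R^2\Psi(|x-y|/R)\}$ satisfies
$\DN\psi\le1$ in $\R^n$.
\end{lem}

\begin{proof}
Let $\varphi$ touch $\psi$ from below at $x$, with $\nabla\varphi(x)\ne0$. Then $\psi(x)<h$,
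since otherwise $\varphi$ would have a local maximum at $x$. Also $|x-y|<R$, since
$\nabla\psi=0$ elsewhere. So $\psi$ is smooth near $x$, and
$\DN\varphi(x)\le\DN\psi(x)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ex}]
Choose $\alpha_k\in(n+p-2,n]$ and $s_k\in[n-p,\alpha_k/\Lambda)$ such that
$\alpha_k\to\alpha$ and $s_k\to\alpha/\Lambda$.

\emph{The construction.}
We define finite families $\mathcal F_k$ of pairwise disjoint closed cubes with side
$\rho_k$, starting with $\mathcal F_0=\{[0,1]^n\}$. Given $\mathcal F_{k-1}$, replace each
cube by the $2^n$ subcubes in its corners whose sides are $2^{-n/\alpha_k}$ times as long.
This ratio lies in $\bigl[\frac14,\frac12\bigr]$. Repeat this until the side has a small
value $d_k$. Each cube of $\mathcal F_{k-1}$ has then been replaced by
$N_k=(\rho_{k-1}/d_k)^{\alpha_k}$ nonoverlapping cubes. Finally, shrink each of these about
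its centre to a cube with side $\rho_k=d_k^\Lambda$. This gives $\mathcal F_k$. Since
$\Lambda>1$ and $\Lambda s_k<\alpha_k$, we can take $d_k$ so small that
\begin{equation}\label{eq-choice}
8\sqrt n\,\rho_k\le d_k\quad\text{and}\quad N_k\ge2(\rho_{k-1}/\rho_k)^{s_k}.
\end{equation}
Let $K=\bigcap_k\bigcup_{Q\in\mathcal F_k}Q$ and $G=B_{n}\setminus K$. As $K\subset B_n$ is
compact and totally disconnected, $G$ is a domain with $\bdy G=K\cup\bdy B_n$.

For each $0<r\le1$, the construction passes through a family of nonoverlapping cubes with
side comparable to $r$, if we regard the shrinking as continuous. Let $\alpha'>\alpha$.
Since $\alpha_k\le\alpha'$ for all but finitely many $k$, each cube at scale $R$ contains at
most $C'(R/r)^{\alpha'}$ cubes at scale $r\le R$, with $C'$ independent of $r$ and $R$. Hence
$\dimA K\le\alpha$. As $n-1<\alpha$, also $\dimA\bdy G\le\alpha$.

\emph{The size of $K$.}
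Let $Q\in\mathcal F_k$ and let $0<s\le\inf_{i>k}s_i$. Let $\nu$ be the probability measure on
$K\cap Q$ which, for every $l\ge k$, gives the same mass $m_l$ to all cubes of $\mathcal F_l$
in $Q$. By \eqref{eq-choice}, $m_l\le2^{k-l}(\rho_l/\rho_k)^s$. A ball of radius
$r\in[\rho_{l+1},\rho_l]$ meets at most $C(1+r/d_{l+1})^{\alpha_{l+1}}$ cubes of
$\mathcal F_{l+1}$. Therefore
\begin{align}\label{eq-nu}
\nu(B(x,r))&\le Cm_{l+1}+Cm_l\Bigl(\frac r{\rho_l}\Bigr)^{\alpha_{l+1}}\nonumber\\
&\le C2^{k-l}\Bigl(\frac r{\rho_k}\Bigr)^s
\biggl(\Bigl(\frac{\rho_{l+1}}r\Bigr)^s+\Bigl(\frac r{\rho_l}\Bigr)^{\alpha_{l+1}-s}\biggr).
\end{align}
In particular, $\nu(B(x,r))\le C(r/\rho_k)^s$ for all $r>0$. Thus, for every
$0<s<\alpha/\Lambda$,
\begin{equation}\label{eq-thick}
\Hs(K\cap Q)\ge c\rho_k^s\quad\text{for all }Q\in\mathcal F_k\text{ and all large }k,
\end{equation}
and so $\dimH K\ge\alpha/\Lambda$.

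The choice $s=n-p$ is allowed for every $k$, and then $\alpha_{l+1}-s>2(p-1)$. Integrating
\eqref{eq-nu}, summing over $l$, and using $\nu(B(x,r))\le1$ for $r\ge\rho_k$, we find that
\[
\int_0^\infty\biggl(\frac{\nu(B(x,r))}{r^{n-p}}\biggr)^{1/(p-1)}\frac{dr}r\le C\rho_k^{-\gamma}
\quad\text{for all }x\in\R^n.
\]
Wolff's inequality (see \cite{HW} or \cite[Section~4.5]{AH}) now gives
$\cp(K\cap Q)\ge c\rho_k^{n-p}$. Consequently $\cp(K)>0$. Moreover, if $x_0\in K$, then the
quotient in \eqref{eq-Wiener} is at least $c$ for $\sqrt n\,\rho_k\le r\le2\sqrt n\,\rho_k$
and all $k$. So \eqref{eq-Wiener} holds on $K$, and it clearly holds on $\bdy B_n$.

\emph{Irregularity.}
Since $d_k^{\gamma+2}=\rho_k^\gamma$, there is $h=h(n,p)>0$ such that
\[
(d_k/4)^2\,\Psi(4\sqrt n\,\rho_k/d_k)\ge h\quad\text{for all }k\ge1.
\]
Let
\[
w_k(x)=\sum_y\min\{h,(d_k/4)^2\,\Psi(4|x-y|/d_k)\}\quad\text{and}\quad w=\sum_{k=1}^\infty w_k,
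\]
where $y$ runs over the centres of the cubes in $\mathcal F_k$. The terms of $w_k$ have
pairwise disjoint supports, contained in the cubes of $\mathcal F_{k-1}$, and $w_k=h$ in a
neighbourhood of the cubes of $\mathcal F_k$. It follows that $w(x)\to\infty$ as $x$
approaches $K$. It also follows that every point of $G$ has a neighbourhood in which $w$ is a
constant plus at most one function as in Lemma~\ref{lem-bump}. Hence $w$ is finite and
continuous in $G$, and $\DN w\le1$ there.

Let $\xi_0\in K\times(t_1,t_2]$. Take $f\in C(\bdy G_{t_1,t_2})$ with $f(\xi_0)=1$ which
vanishes when $t=t_1$ and when $x\in\bdy B_n$. For every $\eps>0$, the function
$\eps(w(x)+t-t_1)$ is nonnegative and superparabolic, and tends to $\infty$ at
$K\times[t_1,t_2]$. By the parabolic comparison principle it majorizes $\lP f$. Thus
$\lP f\le0$, and $\xi_0$ is irregular.

The lateral points over $\bdy B_n$ are regular, e.g.\ by Theorem~\ref{thm-content}, so
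$I(G)=K$. Theorem~\ref{thm-Kellogg} now shows that $\dimH K=\alpha/\Lambda$. Finally,
$\dimA\bdy G<\alpha$ would contradict Theorem~\ref{thm-Wiener} if $\alpha=n+p-2$, and
Theorem~\ref{thm-Kellogg} if $\alpha>n+p-2$.
\end{proof}

\begin{remark}
By \eqref{eq-thick}, Theorem~\ref{thm-content-gen} fails for every $s<\alpha/\Lambda$, and
Theorem~\ref{thm-content} fails for every $s<n(n-p)/(n+p-2)$. The domain with $\alpha=n+p-2$
satisfies \eqref{eq-defect} for all $0<q<1$, by the calculation in the proof of
Theorem~\ref{thm-Wiener}. Hence Theorem~\ref{thm-Wiener-gen} fails for all such $q$. We do not
know whether Theorem~\ref{thm-content} holds for $s=n(n-p)/(n+p-2)$, or
Theorem~\ref{th m-Wiener-gen} for $q=1$.
\end{remark}

\end{document}
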